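\documentclass[12pt]{amsart}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\Pfaff{{\rm P}}
\def\iin{{\mathrm{in}}}
\def\RR{{\mathbb{R}}}

\begin{document}

\title[The spherical initial ideal for Pfaffians]{The spherical initial ideal for Pfaffians without counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Pfaffian ideal, Gr\"obner basis, Buchberger's criterion, multitriangulation}

\begin{abstract}
We give a short proof of the theorem of Jonsson and Welker that the Pfaffians of degree $r$ are a Gr\"obner basis whose initial complex is a simplicial sphere joined with a simplex. The Gr\"obner basis property comes from expanding one weighted sum over perfect matchings in two ways. No enumeration, no tableau correspondence and no previous result on Pfaffian rings is used.
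\end{abstract}

\maketitle

\section{Introduction}

The Pfaffians of degree $r$ of a generic skew-symmetric matrix of order $n$ generate a much studied ideal $\Pfaff_{n,r}$. Regard the variables as the chords of a convex $n$-gon. Jonsson and Welker \cite{JW} found a term order for which the initial ideal of $\Pfaff_{n,r}$ is generated by the products of $r$ pairwise crossing chords. Up to cone points, the corresponding simplicial complex was already known to be a sphere.

That these products lie in the initial ideal is easy to see. The difficulty is to show that they generate it. In \cite{JW} this is done by comparing multiplicities, which takes Jonsson's enumeration of the facets of the sphere \cite{J}, the Gr\"obner basis of Herzog and Trung for another term order \cite{HT}, and the product formula of Ghorpade and Krattenthaler \cite{GK}. As noted in \cite{JW}, the two enumerations may be replaced by a bijection of Robinson-Schensted-Knuth type due to Krattenthaler \cite{Kr}. The treatment of the multilinear case by Rubey and Westbury \cite{RW} also rests on such a bijection.

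In this paper we verify Buchberger's criterion directly. The required syzygies all come from one observation:
\begin{itemize}
\item[(B)] If $L$ and $R$ are disjoint sets of equal size, then a perfect matching of $L\cup R$ has as many pairs within $L$ as within $R$.
\end{itemize}
The argument occupies Sections \ref{termorder}--\ref{proof} and works over any field. It determines the initial ideal without using the dimension, the purity or the topology of the complex.

The closest earlier work is that of Crespo Ruiz and Santos \cite[Section 2]{CS}. They weight monomials by separation vectors, an idea akin to Lemma \ref{compare} below, and they too consider $S$-polynomials. The lemma in the arXiv version of \cite{CS} says that the \emph{leading monomial} of each $S$-polynomial is divisible by that of a Pfaffian. Such a statement does not by itself yield a Gr\"obner basis, as the polynomials $x$, $y$, $x+y+z$ with $x\succ y\succ z$ show. One has to represent the whole $S$-polynomial, and this is what Lemma \ref{relation} does.

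One may quote the sphericity of the complex, as is done in \cite{JW}. So that the entire theorem depends on textbook facts only, we include in Section \ref{spheresection} a short proof assembled from known ideas.

\section{Preliminaries and the Main Result}

Let $K$ be a field and $S_n=K[X_{ij}:1\le i<j\le n]$. Put $X_{ji}=-X_{ij}$ and $X_{ii}=0$. The ideal $\Pfaff_{n,r}\subseteq S_n$ is generated by the Pfaffians of the principal submatrices of order $2r$ of $(X_{ij})$. We write $I_\Delta$ for the Stanley-Reisner ideal of a simplicial complex $\Delta$, $*$ for the join, and $2^\Theta$ for the full simplex on a set $\Theta$.

\begin{theorem}[Jonsson and Welker \cite{JW}]\label{main}
Let $2\le 2r\le n$. For the term order $\preceq$ of Section \ref{termorder}, the Pfaffians of degree $r$ are a Gr\"obner basis of $\Pfaff_{n,r}$, and
$$\iin_\preceq(\Pfaff_{n,r})=I_{\Delta_{n,r-1}*2^{\Theta_{n,r-1}}}.$$
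Here $\Delta_{n,r-1}$ is a simplicial sphere of dimension $(r-1)(n-2r+1)-1$, and $\#\Theta_{n,r-1}=n(r-1)$.
\end{theorem}

The statement in the arXiv version of \cite{JW} gives the last two numbers with $r$ in place of $r-1$. The values above are the ones established by the proof there.

To define the complex, number the vertices of a convex $n$-gon cyclically by $[n]=\{1,\dots,n\}$. Let $\Omega_n$ be the set of its \emph{chords} $ij$, $i<j$, sides included. The \emph{length} of $ij$ is $d_{ij}=\min\{j-i,n-j+i\}$. Two distinct chords \emph{cross} if they meet in the interior of the polygon, and an \emph{$r$-crossing} is a set of $r$ pairwise crossing chords. Let $\Theta_{n,k}$ be the set of chords of length at most $k$, and put $\Omega_{n,k}=\Omega_n\setminus\Theta_{n,k}$. The faces of $\Delta_{n,k}$ are the subsets of $\Omega_{n,k}$ containing no $(k+1)$-crossing.

The next result goes back to unpublished work of Jonsson and of Dress, Gr\"unewald and Moulton. It is reproved in Section \ref{spheresection}.

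\begin{proposition}[see Stump \cite{S}]\label{sphere}
For $0\le 2k<n$, the complex $\Delta_{n,k}$ is a simplicial sphere of dimension $k(n-2k-1)-1$.
\end{proposition}

Recall that the Pfaffian of a skew-symmetric matrix $(b_{uv})$ with zero diagonal has one term $\pm\prod_{uv\in M}b_{uv}$ for each perfect matching $M$ of the index set. Reordering the indices changes it at most by a sign, and it vanishes if two rows are equal. The terms for which $M$ contains a given partial matching $N$ add up to $\pm\prod_{uv\in N}b_{uv}$ times the Pfaffian on the indices not covered by $N$.

For $F\subseteq\Omega_n$, write $X^F=\prod_{ij\in F}X_{ij}$. Any vertices $j_1<\dots<j_{2r}$ are the endpoints of exactly one $r$-crossing, namely $C=\{j_1j_{r+1},\dots,j_rj_{2r}\}$. Let $p_C$ be the Pfaffian on these vertices, with the sign chosen so that $X^C$ has coefficient $1$. Thus the $p_C$ generate $\Pfaff_{n,r}$.

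Finally, we use Buchberger's criterion in the following standard form.

\begin{proposition}[{\cite[Chapter 2, \S9]{CLO}}]\label{buchberger}
Let $g_1,\dots,g_\ell$ be monic polynomials with leading monomials $m_1,\dots,m_\ell$, and let $m_{ij}=\operatorname{lcm}(m_i,m_j)$. Suppose that each $S$-polynomial $(m_{ij}/m_i)g_i-(m_{ij}/m_j)g_j$ is a $K$-linear combination of products $wg_h$, where $w$ is a monomial and $wm_h\prec m_{ij}$. Then $g_1,\dots,g_\ell$ is a Gr\"obner basis.
\end{proposition}

\section{The Term Order}\label{termorder}

We keep the order of \cite{JW}. Arrange the variables linearly so that shorter chords give smaller variables, and let $\preceq$ be the degree reverse lexicographic order. Thus, of two monomials of equal degree, the larger is the one with the lower exponent at the smallest variable where they differ.

We view a monomial $m$ as a multiset of chords. Its \emph{multidegree} records how often each vertex occurs as an endpoint. An \emph{interval} is a set of cyclically consecutive vertices. A chord lies \emph{inside} an interval $I$ if both its endpoints belong to $I$, and $m(I)$ denotes the number of chords of $m$ inside $I$.

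\begin{lemma}\label{compare}
Let $m$ and $m'$ be monomials of the same multidegree. Suppose that for every partition of $[n]$ into two intervals $I$ and $J$, we have $m(I)\le m'(I)$ or $m(J)\le m'(J)$. Then $m'\preceq m$.
\end{lemma}

\begin{proof}
The number $2m(I)-2m(J)$ counts the endpoints in $I$ minus those in $J$, so it depends only on the multidegree. The two inequalities are therefore equivalent, and $m(I)\le m'(I)$ for every interval $I$.

If $m\ne m'$, let $X_{ij}$ be the smallest variable where they differ. Take an interval $I$ of $d_{ij}+1$ vertices whose extreme vertices are $i$ and $j$. All other chords inside $I$ are shorter than $ij$, so they occur equally often in $m$ and $m'$. Hence $X_{ij}$ has the lower exponent in $m$.
\end{proof}

\begin{corollary}\label{leading}
The leading monomial of $p_C$ is $X^C$.
\end{corollary}

\begin{proof}
Chords inside complementary intervals $I$ and $J$ do not cross. Hence $X^C(I)=0$ or $X^C(J)=0$, and Lemma \ref{compare} applies.
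\end{proof}

\section{A Relation among Pfaffians}

For distinct $r$-crossings $C$ and $D$, put
$$E=C\cap D,\qquad C'=C\setminus D,\qquad D'=D\setminus C,\qquad s=\#C'=\#D'.$$
The $S$-polynomial of $p_C$ and $p_D$ is $S(C,D)=X^{D'}p_C-X^{C'}p_D$. We call $C$ and $D$ \emph{adjacent} if they are the only $r$-crossings $F$ with $E\subseteq F\subseteq C\cup D$.

\begin{lemma}\label{direct}
If $C$ and $D$ are adjacent, then each $e\in E$ can be directed so that it meets $x$ before $y$ whenever $x\in C'$ and $y\in D'$ do not cross.
\end{lemma}

\begin{proof}
The chord $e$ crosses all $2s$ chords of $C'\cup D'$. Direct it arbitrarily, and for two of these chords write $x<y$ if they do not cross and $e$ meets $x$ first. This is a partial order, since $x<y<z$ puts $x$ and $z$ on opposite sides of $y$. As $C'$ and $D'$ are antichains, every element is minimal or maximal. So some $s$ elements are all minimal or all maximal. Together with $E$ they form an $r$-crossing, and by adjacency they make up $C'$ or $D'$. Thus all relations between $C'$ and $D'$ point the same way, and it remains to reverse $e$ if necessary.
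\end{proof}

\begin{lemma}\label{relation}
If $C$ and $D$ are adjacent, then $S(C,D)$ is a linear combination of products $wp_F$, where $w$ is a monomial, $F$ is an $r$-crossing and $wX^F\prec X^{C\cup D}$.
\end{lemma}

\begin{proof}
Put $m=X^{C\cup D}$ and direct $E$ as in Lemma \ref{direct}. Let $L$ consist of the endpoints of $C'$ and the tails of $E$, and let $R$ consist of the endpoints of $D'$ and the heads of $E$. Both sets have $r+s$ elements. Form their \emph{disjoint} union $U$, so that a vertex lying in both appears twice, and consider the matrix $(X_{uv})_{u,v\in U}$. For a matching $M$ in $U$, let $X^M$ be the corresponding monomial of $S_n$, or $0$ if $M$ pairs two copies of one vertex. For $M$ perfect, let $T_M=\pm X^M$ be its term in the Pfaffian of the matrix.

By (B), a perfect matching $M$ has the same number $a(M)$ of pairs within $L$ as within $R$. Define
$$f=\sum_M\binom{a(M)}{s}T_M.$$
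The binomial coefficient counts the ways to select $s$ pairs of $M$ within $L$, and also the ways to do so within $R$. Collecting terms by the selected set $N$, we get
\begin{equation}\label{twoways}
f=\sum_{N\text{ in }L}\pm X^Nq_N=\sum_{N\text{ in }R}\pm X^Nq_N,
\end{equation}
where $N$ runs over the matchings with $s$ pairs and $q_N$ is the Pfaffian on the remaining $2r$ elements of $U$. Each $q_N$ is either $0$ or $\pm p_F$ for an $r$-crossing $F$. We show in two steps that \eqref{twoways} is the desired relation.

\smallskip
\emph{Step 1: If $M$ is perfect, $a(M)\ge s$ and $X^M\ne0$, then $X^M\preceq m$.}
The two monomials have the same multidegree, so we may use Lemma \ref{compare}. Let $I$ and $J$ be complementary intervals. There is nothing to check unless $C\cup D$ has a chord $x$ inside $I$ and a chord $y$ inside $J$. These do not cross, so after possibly exchanging $I$ and $J$ we have $x\in C'$ and $y\in D'$.

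Every chord of $C$ equals or crosses $x$, and so has an endpoint in $I$. Likewise every chord of $D$ has an endpoint in $J$. A chord of $E$ therefore joins $I$ and $J$, and its tail is in $I$ because it meets $x$ before $y$. It follows that the vertices of $L\cap J$ are endpoints of distinct chords of $C'$, and that the other chords of $C'$ are exactly the chords of $m$ inside $I$. On the other hand, $M$ has at least $s$ pairs within $L$, and at most $\#(L\cap J)$ of them meet $J$. Hence
$$m(I)=s-\#(L\cap J)\le X^M(I).$$

\smallskip
\emph{Step 2: Each sum in \eqref{twoways} has exactly one summand with leading monomial $m$.}
Let $\pm X^Np_F$ be a summand of the first sum with $X^NX^F=m$. No head of $E$ is a vertex in $L$, so no chord of $E$ occurs in $N$. Thus $E\subseteq F\subseteq C\cup D$, and adjacency gives $N=C'$ or $N=D'$ as a set of chords. In the second case all endpoints of $D$ would be endpoints of $C$, forcing $D=C$. So the summand is the one with $N=C'$, namely $\pm X^{C'}p_D$. By symmetry, the only such summand of the second sum is $\pm X^{D'}p_C$.

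\smallskip
By Steps 1 and 2, all other nonzero summands have leading monomial smaller than $m$. The signs in front of $X^{C'}p_D$ and $X^{D'}p_C$ therefore agree, both being the coefficient of $m$ in $f$. Subtracting one sum from the other proves the lemma.
\end{proof}

For example, let $C=\{13,24\}$ and $D=\{13,25\}$. The common chord is directed from $3$ to $1$, so $L=\{2,3,4\}$ and $R=\{1,2,5\}$. Equation \eqref{twoways} becomes
$$X_{24}\,p_{\{13,25\}}-X_{23}\,p_{\{14,25\}}=X_{25}\,p_{\{13,24\}}-X_{12}\,p_{\{24,35\}}.$$

\section{Proof of the Main Theorem}\label{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We claim that the conclusion of Lemma \ref{relation} holds for all distinct $r$-crossings $C$ and $D$. This is Buchberger's chain argument, by induction on $s=\#(C\setminus D)$. If $C$ and $D$ are not adjacent, take a third $r$-crossing $F$ with $C\cap D\subseteq F\subseteq C\cup D$. It meets both $C'$ and $D'$, so $C\setminus F$ and $F\setminus D$ have fewer than $s$ elements. The claim now follows from
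$$S(C,D)=\frac{X^{C\cup D}}{X^{C\cup F}}\,S(C,F)+\frac{X^{C\cup D}}{X^{F\cup D}}\,S(F,D).$$
We conclude as follows.
\begin{itemize}
\item[$\triangleright$] By Corollary \ref{leading} and Proposition \ref{buchberger}, the $p_C$ are a Gr\"obner basis, and $\iin_\preceq(\Pfaff_{n,r})$ is generated by the monomials $X^C$.
\item[$\triangleright$] A chord in an $r$-crossing has at least $r-1$ vertices on either side, so it is not in $\Theta_{n,r-1}$. Hence the $r$-crossings are precisely the minimal nonfaces of $\Delta_{n,r-1}*2^{\Theta_{n,r-1}}$.
\item[$\triangleright$] There are $n$ chords of each length less than $n/2$, which gives $\#\Theta_{n,r-1}=n(r-1)$.
\end{itemize}
The remaining assertion is Proposition \ref{sphere} with $k=r-1$.
\end{proof}

\section{The Simplicial Sphere}\label{spheresection}

This section is independent of Sections \ref{termorder}--\ref{proof}, and its ideas are not new. The description of $\Delta_{n,k}$ by sorting networks is due to Pilaud and Pocchiola \cite{PP} and Stump \cite{S}. We derive it from the comparator form of the recursion for longest common subsequences; compare \cite{KT}. The resulting subword complexes are spheres by a theorem of Knutson and Miller \cite{KM}. We check this with the moves studied by Gorsky \cite{G}, using Lusztig's piecewise linear transition map \cite{L}.

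The \emph{comparator} $c_p$ puts the entries in positions $p$ and $p+1$ of a sequence into increasing order. Call a word in comparators on $\nu$ consecutive positions \emph{sorting} if it turns a strictly decreasing sequence in these positions into an increasing one. List the chords lexicographically, and attach $c_{j-i}$ to the chord $ij$. The comparators of $\Omega_{n,k}$ then act only on the $n-2k$ positions $k+1,\dots,n-k$.

\begin{lemma}\label{network}
A set $\sigma\subseteq\Omega_{n,k}$ is a face of $\Delta_{n,k}$ if and only if the word of $\Omega_{n,k}\setminus\sigma$ is sorting on these positions.
\end{lemma}

\begin{proof}
Put $F=\sigma\cup\Theta_{n,k}$ and fix $t$ with $k<t<n-k$. For $0\le i\le t\le j\le n$, let $h(i,j)$ be the largest size of a crossing made of chords $ab\in F$ with $a\le i$ and $t<b\le j$. Then $\sigma$ is a face if and only if $h(t,n)\le k$ for every such $t$. For $1\le i\le t<j$ we have
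$$h(i,j)=\begin{cases}h(i-1,j-1)+1&\text{if }ij\in F,\\ \max\{h(i-1,j),h(i,j-1)\}&\text{otherwise.}\end{cases}$$
The numbers
$$\alpha_{i,j}=h(i,j)-h(i,j-1),\qquad \beta_{i,j}=1-h(i,j)+h(i-1,j)$$
lie in $\{0,1\}$, with $\alpha_{0,j}=0$ and $\beta_{i,t}=1$. The recursion says that $(\alpha_{i,j},\beta_{i,j})$ equals $(\beta_{i,j-1},\alpha_{i-1,j})$ if $ij\in F$, and is the increasing rearrangement of that pair otherwise.

Apply the word of $\Omega_n\setminus F$ to the sequence $1^t0^{n-t}$. By induction along the list, a chord $ij$ with $j\le t$ finds two ones in positions $j-i$ and $j-i+1$, while a chord with $i\le t<j$ finds $(\beta_{i,j-1},\alpha_{i-1,j})$ there and leaves $(\alpha_{i,j},\beta_{i,j})$. The chords with $i>t$ come last and only permute the first $n-t$ entries. So the first $n-t$ entries of the output add up to $\sum_{j>t}\alpha_{t,j}=h(t,n)$.

The first $k$ entries are ones that never move. Hence $h(t,n)\le k$ if and only if the middle block $1^{t-k}0^{n-k-t}$ gets sorted. Comparators commute with weakly increasing maps of the entries to $\{0,1\}$, so this holds for all $t$ exactly when the word is sorting.
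\end{proof}

\begin{proof}[Proof of Proposition \ref{sphere}]
Put $\nu=n-2k$. For a sorting word $Q$ with $\ell$ letters on $\nu$ positions, let $\Gamma(Q)\subseteq\RR_{\ge0}^\ell$ consist of the vectors whose zero coordinates select a sorting subword. Comparators satisfy $c_pc_p=c_p$, $c_pc_q=c_qc_p$ for $|p-q|>1$, and $c_pc_qc_p=c_qc_pc_q$ for $|p-q|=1$. If $Q'$ arises from $Q$ by replacing the left side of one of these relations with the right side, we obtain a positively homogeneous homeomorphism as follows.
\begin{itemize}
\item[$\triangleright$] For a commutation, exchanging two coordinates gives $\Gamma(Q)\cong\Gamma(Q')$.
\item[$\triangleright$] For a braid move, apply to the three coordinates the involution
$$(x,y,z)\mapsto(y+z-\mu,\ \mu,\ x+y-\mu),\qquad\mu=\min\{x,z\},$$
which exchanges $y$ and $\mu$. The zero coordinates select the same operator before and after. Indeed, this operator is the identity if $y,\mu>0$, it is $c_p$ if $y>\mu=0$, and it is $c_q$ if $\mu>y=0$; if $y=\mu=0$, the map is $(x,0,z)\mapsto(z,0,x)$ and the assertion is again clear. So $\Gamma(Q)\cong\Gamma(Q')$.
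\item[$\triangleright$] For $c_pc_p\to c_p$, the map $(x,y)\mapsto(\min\{x,y\},x-y)$ gives $\Gamma(Q)\cong\Gamma(Q')\times\RR$.
\end{itemize}
A word with more than $\binom\nu2$ letters is not reduced when read in the symmetric group. By Tits' word theorem \cite[Theorem 3.3.1]{BB}, commutations and braid moves transform a nonreduced word into one with two equal adjacent letters. Our moves therefore lead to a sorting word $Q_0$ with $\binom\nu2$ letters. No shorter word is sorting, since a comparator removes at most one inversion. Thus $\Gamma(Q_0)=\{0\}$ and $\Gamma(Q)\cong\RR^{\ell-\binom\nu2}$.

By Lemma \ref{network}, the word $Q$ of $\Omega_{n,k}$ is sorting and $\Gamma(Q)$ is the cone over $\Delta_{n,k}$. In this case
$$\ell-\binom\nu2=\binom n2-nk-\binom{n-2k}2=k(n-2k-1).$$
Passing to rays, we find that $\Delta_{n,k}$ is a sphere of the stated dimension.
\end{proof}

\begin{thebibliography}{CLO}

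\bibitem[BB]{BB} A. Bj\"orner and F. Brenti, \emph{Combinatorics of Coxeter Groups}, Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem[CLO]{CLO} D. Cox, J. Little and D. O'Shea, \emph{Ideals, Varieties, and Algorithms}, 4th ed., Springer, 2015.

\bibitem[CS]{CS} L. Crespo Ruiz and F. Santos, Multitriangulations and tropical Pfaffians, arXiv:2203.04633.

\bibitem[GK]{GK} S. R. Ghorpade and C. Krattenthaler, The Hilbert series of Pfaffian rings, in: \emph{Algebra, Arithmetic and Geometry with Applications}, Springer, 2004, 337--356.

\bibitem[G]{G} M. Gorsky, Subword complexes and nil-Hecke moves, arXiv:1311.3948.

\bibitem[HT]{HT} J. Herzog and N. V. Trung, Gr\"obner bases and multiplicity of determinantal and Pfaffian ideals, \emph{Adv. Math.} 96 (1992), 1--37.

\bibitem[J]{J} J. Jonsson, Generalized triangulations and diagonal-free subsets of stack polyominoes, \emph{J. Combin. Theory Ser. A} 112 (2005), 117--142.

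\bibitem[JW]{JW} J. Jonsson and V. Welker, A spherical initial ideal for Pfaffians, \emph{Illinois J. Math.} 51 (2007), 1397--1407; arXiv:math/0601335.

\bibitem[KM]{KM} A. Knutson and E. Miller, Subword complexes in Coxeter groups, \emph{Adv. Math.} 184 (2004), 161--176.

\bibitem[Kr]{Kr} C. Krattenthaler, Growth diagrams, and increasing and decreasing chains in fillings of Ferrers shapes, \emph{Adv. in Appl. Math.} 37 (2006), 404--431.

\bibitem[KT]{KT} P. Krusche and A. Tiskin, String comparison by transposition networks, in: \emph{London Algorithmics 2008: Theory and Practice}, College Publications, 2009.

\bibitem[L]{L} G. Lusztig, Canonical bases arising from quantized enveloping algebras, \emph{J. Amer. Math. Soc.} 3 (1990), 447--498.

\bibitem[PP]{PP} V. Pilaud and M. Pocchiola, Multitriangulations, pseudotriangulations and primitive sorting networks, \emph{Discrete Comput. Geom.} 48 (2012), 142--191.

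\bibitem[RW]{RW} M. Rubey and B. W. Westbury, Combinatorics of symplectic invariant tensors, arXiv:1504.02586.

\bibitem[S]{S} C. Stump, A new perspective on $k$-triangulations, \emph{J. Combin. Theory Ser. A} 118 (2011), 1794--1800.

\end{thebibliography}

\end{document}
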